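\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Exponents of irreducible free hypersurfaces]
{The exponents of irreducible free hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences of positive integers are the exponents of an irreducible free hypersurface in $\PP^n$, completely for $n=3$, and with finitely many cases left for each $n\geq 4$. Every sequence having at least two terms larger than $1$ occurs. Hence there are irreducible free hypersurfaces, other than cones, in every degree $d\geq n+3$. For large $d$, the remaining sequence $(1,\ldots,1,d-n)$ occurs if and only if $n\geq 7$ or $d$ has a prime factor smaller than $n$.
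\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_0,\ldots,x_n]$, with $n\geq 2$, be the graded ring of polynomial functions on $V=\C^{n+1}$, and let $X:f=0$ be a reduced hypersurface of degree $d$ in $\PP^n$. A derivation of $S$ has degree $k$ if its coefficients are forms of degree $k$. We consider the graded $S$-modules of derivations
$$D(f)=\{\theta \ : \ \theta(f)\in (f)\} \quad\text{and}\quad D_0(f)=\{\theta \ : \ \theta(f)=0\}.$$
Then $D(f)=SE\oplus D_0(f)$, where $E$ is the Euler derivation. The hypersurface $X$ is {\it free} if $D_0(f)$ is a free $S$-module, see \cite{Sa}. In this case the degrees $d_1\leq \ldots\leq d_n$ of a homogeneous basis of $D_0(f)$ are the {\it exponents} of $X$, and they satisfy
\begin{equation}
\label{sum}
d_1+\ldots+d_n=d-1.
\end{equation}
One has $d_1=0$ exactly when $X$ is a cone, and this case reduces to a smaller value of $n$. So we consider only positive exponents, and then $d\geq n+1$. When all the exponents are $1$, one says that $X$ is a {\it linear free divisor}, see \cite{BM,GMNS}.

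Any sequence of positive integers is the sequence of exponents of a free hyperplane arrangement. Irreducible free hypersurfaces are harder to find, and we study here the problem of deciding which degrees and which exponents they can have.

For plane curves the answer is known. Simis and Toh\u aneanu constructed irreducible free curves in every degree $d\geq 5$ in \cite{ST}, and the exponents of irreducible free curves are exactly the pairs $2\leq d_1\leq d_2$, see Dimca and Sticlaru \cite{DSexp}. In higher dimensions the classical examples are the discriminants of binary forms, which have degree $2n-2$ in $\PP^n$. The irreducible linear free divisors with reductive group are described in \cite{GMS}, and many constructions of free divisors, mostly reducible, can be found in \cite{BC}. For $n=3$, Dimca and Sticlaru gave in \cite{DSsurf} some examples of small degree and the series of irreducible free surfaces
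\begin{equation}
\label{DS}
x^{d-1}z+y^d+x^{d-2}yw+x^{d-5}y^5=0, \quad d\geq 10,
\end{equation}
with exponents $(1,4,d-6)$. As far as we know, the possible exponents have not been determined for any $n\geq 3$.

Our first result extends the series \eqref{DS} to all dimensions and to almost all exponents.

\begin{thm}
\label{thmA}
Let $1\leq d_1\leq\ldots\leq d_n$ be integers with $d_{n-1}\geq 2$. Set $a=d_{n-1}$, $b=d_n$, $c_i=d_1+\ldots+d_i$ for $0\leq i\leq n-2$, $c=c_{n-2}$ and $d=a+b+c+1$. Then the hypersurface in $\PP^n$ given by
$$f=y^d+x^{b+1}y^{a+c}+x^{a+b}\sum_{i=0}^{n-2}z_i\,x^{c_i}y^{c-c_i}=0$$
is irreducible and free with exponents $(d_1,\ldots,d_n)$.
\end{thm}

\begin{cor}
\label{corA}
For all $n\geq 2$ and $d\geq n+3$, there is an irreducible free hypersurface of degree $d$ in $\PP^n$ which is not a cone.
\end{cor}

The sequences not covered by Theorem \ref{thmA} are those of the form $(1,\ldots,1,d-n)$. They never occur for irreducible curves. In higher dimensions the answer depends on the arithmetic of $d$, but only up to $n=6$. This is our main result.

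\begin{thm}
\label{thmB}
For each $n\geq 2$ there is a constant $C(n)$ such that, for $d>C(n)$, the following are equivalent.
\begin{enumerate}
\item There is an irreducible free hypersurface of degree $d$ in $\PP^n$ with exponents $(1,\ldots,1,d-n)$.
\item Either $n\geq 7$, or $d$ has a prime factor smaller than $n$.
\end{enumerate}
\end{thm}

Condition (2) says that $d$ is even for $n=3$, that $\gcd(d,6)>1$ for $n=4,5$, and that $\gcd(d,30)>1$ for $n=6$. The two theorems together give at once the following.

\begin{cor}
\label{corB}
The set of sequences $1\leq d_1\leq\ldots\leq d_n$ which are not the exponents of an irreducible free hypersurface in $\PP^n$ is finite if $n\geq 7$, and infinite if $2\leq n\leq 6$.
\end{cor}

For surfaces we can treat all the degrees.

\begin{thm}
\label{thmC}
A triple $1\leq d_1\leq d_2\leq d_3$ is the triple of exponents of an irreducible free surface in $\PP^3$ if and only if $d_2\geq 2$ or $d_3$ is odd. In particular, there is an irreducible free surface of degree $d$ which is not a cone if and only if $d=4$ or $d\geq 6$.
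\end{thm}

Hence the bound $n+3$ in Corollary \ref{corA} cannot be lowered for $n=2$ or $n=3$. For each $n\geq 4$, our results leave finitely many sequences $(1,\ldots,1,d-n)$ undecided. The first two of them lead to the following.

\begin{question}
For which $n\geq 4$ is there an irreducible free hypersurface in $\PP^n$, not a cone, of degree $n+1$, respectively of degree $n+2$?
\end{question}

In Section 2 we recall Saito's criterion and explain how to get irreducible free hypersurfaces from reducible linear free divisors. Sections 3, 4 and 5 contain the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\section{Some preliminaries}

For derivations $\theta_0,\ldots,\theta_n$, we write $\det(\theta_0,\ldots,\theta_n)$ for the determinant of the matrix of their coefficients. We use Saito's criterion in the following form.

\begin{thm}[\cite{Sa}]
\label{saito}
Let $f\in S$ be a reduced form of degree $d$ and let $\theta_0,\ldots,\theta_n\in D(f)$ be homogeneous. The following are equivalent.
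\begin{enumerate}
\item The $\theta_i$ form a basis of $D(f)$.
\item $\det(\theta_0,\ldots,\theta_n)$ is a non-zero constant multiple of $f$.
\item The $\theta_i$ are linearly independent over $S$, and their degrees add up to $d$.
\end{enumerate}
\end{thm}

We identify a matrix $M$ with the linear vector field $v\mapsto Mv$ on $V$, that is, with a derivation of degree $1$. Let $G_f$ be the identity component of the group of all $g\in GL(V)$ such that $f\circ g\in\C f$. Its Lie algebra is $D(f)_1$. We denote by $\widehat X\subset V$ the affine cone over $X$. For the standard facts on algebraic groups used below we refer to \cite{Bo}.

\begin{lem}
\label{lemsigma}
Let $X:f=0$ be irreducible and free with exponents $(1,\ldots,1,d-n)$, where $d\geq n+2$. Then $\dim G_f=n$, and the union $\Sigma$ of the $G_f$-orbits of dimension $<n$ in $V$ is a proper closed subset of $\widehat X$. In particular, the following hold.
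\begin{enumerate}
\item Every $G_f$-invariant irreducible hypersurface in $V$ contains a dense orbit.
\item Every $G_f$-invariant closed subset of codimension $\geq 2$ in $V$ lies in $\widehat X$.
\end{enumerate}
\end{lem}

\proof
The module $D(f)$ has a basis $\theta,\delta_1,\ldots,\delta_n$, where $\deg\theta\geq 2$ and the $\delta_i$ form a basis of $D(f)_1$. The set $\Sigma$ is defined by the maximal minors of the matrix of $\delta_1,\ldots,\delta_n$. By Theorem \ref{saito}, $f$ lies in the ideal of these minors, so $\Sigma\subset\widehat X$. The minors have degree $n<d$ and are not all zero, so $\Sigma\neq\widehat X$. As $\widehat X$ is irreducible, $\Sigma$ has codimension at least $2$ in $V$. Both claims follow.
\endproof

\subsection{Groups with an open orbit}
\label{open}

Let $\Gamma\subset GL(V)$ be a connected closed subgroup of dimension $n+1$, and assume that the determinant $h$ of a basis of its Lie algebra is not zero. Let $P_1,\ldots,P_k$ be the distinct irreducible factors of $h$. We set $\Omega=\{h\neq 0\}\subset V$, and $\Phi_a=\prod P_i^{a_i}$ for $a\in\Z^k$. The next result is standard in the theory of prehomogeneous vector spaces, see \cite{SK}.

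\begin{lem}
\label{lempv}
With the above notation, the following hold.
\begin{enumerate}
\item The set $\Omega$ is a $\Gamma$-orbit with finite stabilizers. There are multiplicatively independent characters $\chi_i$ of $\Gamma$ such that $P_i(gv)=\chi_i(g)P_i(v)$.
\item If $H$ is a connected closed normal subgroup with $\Gamma/H\simeq\C^*$, then there is $a\in\Z^k$ such that $\Phi_a:\Omega\to\C^*$ is smooth and its fibers are the $H$-orbits.
\item If $\gcd(a_1,\ldots,a_k)=1$, then $\Phi_a:\Omega\to\C^*$ is smooth with irreducible fibers.
\end{enumerate}
\end{lem}

\proof
The set $\Omega$ is irreducible and it is the union of the open orbits, so it is a single orbit $\Gamma/F$, with $F$ finite. The connected group $\Gamma$ preserves each hypersurface $P_i=0$, and this gives the characters $\chi_i$. If $\prod\chi_i^{a_i}=1$, then $\Phi_a$ is constant on $\Omega$, and hence $a=0$.

In (2), the map $\Gamma/F\to\Gamma/HF\simeq\C^*$ is smooth and its fibers are the $H$-orbits. It is an invertible regular function on $\Omega$, hence a constant multiple of some $\Phi_a$.

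For (3), apply (2) to the identity component $H$ of the kernel of $\prod\chi_i^{a_i}$, and call $\Phi_b$ the resulting function. The character $\prod\chi_i^{a_i}$ is trivial on $HF$, so $a=jb$ for some integer $j$. The hypothesis forces $j=\pm1$.
\endproof

\subsection{Binomials in the components of a linear free divisor}
\label{binom}

Let $h=P_1\cdots P_k$ define a linear free divisor, with the $P_i$ irreducible. Fix $1\leq l<k$ and write
$$h=h'h'',\quad h'=P_1\cdots P_l,\quad h''=P_{l+1}\cdots P_k.$$
We call this factorization {\it admissible} if both $h'$ and $h''$ vanish at every singular point of the hypersurface $h=0$. Let $a_1,\ldots,a_k$ be positive integers with greatest common divisor $1$, such that
$$A=\prod_{i\leq l}P_i^{a_i}\quad\text{and}\quad B=\prod_{i>l}P_i^{a_i}$$
have the same degree $d>n$. We set $\Phi=A/B$ and, for any derivation $\theta$,
$$\omega(\theta)=h\,\theta(\Phi)/\Phi\in S.$$
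The image of $\omega$ is an ideal $I$, generated by $n+1$ forms of degree $n$. The first claim below is a higher dimensional analogue of the freeness criteria for curves in a pencil given in \cite{Va,DIMSV}.

\begin{prop}
\label{propbin}
With the above notation, the form $f=A-B$ is irreducible, and the following hold.
\begin{enumerate}
\item If $f\in I$, then $f=0$ is free with exponents $(1,\ldots,1,d-n)$.
\item For $n\geq3$ there is a positive integer $N$, depending only on $n$, such that $f\in I$ whenever the factorization is admissible and $a_i\geq N$ for all $i$.
\end{enumerate}
\end{prop}

\proof
By Theorem \ref{saito}, we can apply Lemma \ref{lempv} to $\Gamma=G_h$. No $P_i$ divides $f$, and on $\Omega$ the equation $f=0$ defines the smooth irreducible fiber $\Phi=1$. Hence $f$ is irreducible.

The map $\delta\mapsto\delta(\Phi)/\Phi$ is a non-zero linear form on $D(h)_1$. Choose a basis $\delta_0,\ldots,\delta_n$ of $D(h)_1$ with $\delta_0(\Phi)=\Phi$, with $\delta_i(\Phi)=0$ for $i\geq1$, and with determinant $h$. Then $\delta_1,\ldots,\delta_n\in D(f)$. Moreover
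$$\omega(\theta)=\det(\theta,\delta_1,\ldots,\delta_n)$$
for all $\theta$, since both sides are $S$-linear and they agree on $\delta_0,\ldots,\delta_n$. If $f\in I$, choose $\theta$ of degree $d-n$ with $\omega(\theta)=f$. From $f=B(\Phi-1)$ we get
$$h\,\theta(f)=f\cdot\big(h\,\theta(B)/B+A\big).$$
The second factor on the right is a polynomial and $f$ is coprime to $h$, so $\theta\in D(f)$. Theorem \ref{saito} now gives (1).

To prove (2), note that $h=\omega(\delta_0)\in I$. At a smooth point of $h=0$ exactly one $P_i$ vanishes, and there $\omega=\pm a_i\,dh\neq0$. So the zero set of $I$ consists of singular points of $h=0$, and admissibility gives $h',h''\in\sqrt I$. By the effective Nullstellensatz \cite{Ko}, there is $N$ depending only on $n$ such that $(\sqrt J)^N\subset J$ for every ideal $J\subset S$ generated by $n+1$ forms of degree $n$. If $a_i\geq N$ for all $i$, then both $A$ and $B$ lie in $I$.
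\endproof

\section{The proofs of Theorem \ref{thmA} and of Corollary \ref{corA}}

\subsection{Proof of Theorem \ref{thmA}}

Set $\gamma_i=x^{c_i}y^{c-c_i}$, so that $\gamma_0=y^c$ and $\gamma_{n-2}=x^c$. The polynomial $f$ has degree one in the variables $z_i$. The coefficient of $z_{n-2}$ is a power of $x$, while the constant term is not divisible by $x$. Hence $f$ is irreducible.

Since $x^{d_i}\gamma_{i-1}=y^{d_i}\gamma_i$, the derivations
$$\theta_i=x^{d_i}\partial_{z_{i-1}}-y^{d_i}\partial_{z_i},\quad 1\leq i\leq n-2,$$
belong to $D_0(f)$. To find two more, let $K$ be the ideal generated by the partial derivatives $f_{z_i}=x^{a+b}\gamma_i$. If $\alpha$ and $\beta$ are forms of the same degree with $\alpha f_x+\beta f_y\in K$, then $\alpha\partial_x+\beta\partial_y$ can be completed to an element of $D_0(f)$ of that degree by adding a combination of the $\partial_{z_i}$. We have
\begin{align*}
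f_x&=(b+1)x^by^{a+c}+x^{a+b-1}\sum_i(a+b+c_i)z_i\gamma_i,\\
f_y&=d\,y^{d-1}+(a+c)x^{b+1}y^{a+c-1}+x^{a+b}\sum_iz_i\,\partial_y\gamma_i.
\end{align*}
All the congruences below are modulo $K$. Since $a\geq2$, we get
\begin{equation}
\label{c1}
x^{a-1}f_x\equiv(b+1)x^{a+b-1}y^{a+c}\quad\text{and}\quad x^af_x\equiv0.
\end{equation}
For $i\geq1$ the monomial $y^b\gamma_i$ is divisible by $x\gamma_{i-1}$, because $1\leq d_i\leq b$. Hence
\begin{equation}
\label{c2}
y^bf_x\equiv(b+1)x^by^{d-1}+(a+b)z_0x^{a+b-1}y^{b+c}.
\end{equation}
For the same reason $x^b\partial_y\gamma_i$ is divisible by $\gamma_{i+1}$ when $i<n-2$, and it is zero when $i=n-2$. Moreover $x^{2b+1}y^{a+c-1}$ is divisible by $f_{z_0}$. Hence
\begin{equation}
\label{c3}
x^bf_y\equiv d\,x^by^{d-1}.
\end{equation}
The congruences \eqref{c1}, \eqref{c2} and \eqref{c3} yield
$$\Big(y^b-\frac{a+b}{b+1}\,z_0x^{a-1}y^{b-a}\Big)f_x-\frac{b+1}{d}\,x^bf_y\equiv0.$$
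We obtain in this way $\theta_{n-1},\theta_n\in D_0(f)$, of degrees $a$ and $b$, such that
$$\theta_{n-1}(x)=x^a,\quad\theta_{n-1}(y)=0,\quad\theta_n(y)=-\frac{b+1}{d}\,x^b.$$
Apply a linear relation among $E,\theta_1,\ldots,\theta_n$ successively to $f$, $y$ and $x$. This shows that the coefficients of $E$, $\theta_n$ and $\theta_{n-1}$ vanish. The remaining $\theta_i$ are clearly independent. The degrees of $E,\theta_1,\ldots,\theta_n$ add up to $d$, and Theorem \ref{saito} completes the proof. \qed

\subsection{Proof of Corollary \ref{corA}}

Apply Theorem \ref{thmA} to the sequence
$$(1,\ldots,1,2,d-n-1),$$
in which $1$ occurs $n-2$ times. \qed

\begin{ex}
For the exponents $(1,4,d-6)$ we recover the surfaces \eqref{DS}. The surface of smallest degree given by Theorem \ref{thmA} is the sextic
$$y^6+x^3y^3+x^4(yz_0+xz_1)=0,$$
with exponents $(1,2,2)$.
\end{ex}

\begin{rk}
For $n\geq4$ the derivatives $f_{z_i}$ are algebraically dependent. So these hypersurfaces have vanishing Hessian, although they are not cones.
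\end{rk}

\section{The proof of Theorem \ref{thmB}}

We start by constructing two families of linear free divisors with admissible factorizations.

Let $2\leq e\leq n-1$ and $r=n-e$, and take $u_0,\ldots,u_r,z_0,\ldots,z_{e-1}$ as coordinates on $V$. Define rational functions $l_1,\ldots,l_r$ by
$$u(\tau):=u_0+u_1\tau+\ldots+u_r\tau^r\equiv u_0\exp(l_1\tau+\ldots+l_r\tau^r)\pmod{\tau^{r+1}}.$$
Then $L=u_0^rl_r$ is a form of degree $r$, which defines a Cayley hypersurface, see \cite{EE}. It satisfies
\begin{equation}
\label{cayley}
\partial L/\partial u_r=u_0^{r-1}\quad\text{and}\quad L\equiv(-1)^{r-1}u_1^r/r\pmod{u_0}.
\end{equation}
We also set $P=\sum_{i=0}^{e-1}z_iu_0^iu_1^{e-1-i}$.

\begin{lem}
\label{fam1}
The forms $P$ and $L$ are irreducible, $h=Pu_0L$ defines a linear free divisor, and the factorization $h'=P$, $h''=u_0L$ is admissible.
\end{lem}

\proof
The forms $P$ and $L$ have degree one in the $z_i$, respectively in $u_r$, with coprime coefficients. So they are irreducible, and $h$ is reduced of degree $n+1$. The linear maps
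$$u(\tau)\mapsto\lambda\exp(\beta_1\tau+\ldots+\beta_{r-1}\tau^{r-1})\,u(\mu\tau)\pmod{\tau^{r+1}}$$
form a group of dimension $r+1$. They send $u_0$ to $\lambda u_0$, $l_j$ to $\mu^jl_j+\beta_j$ for $j<r$, and $l_r$ to $\mu^rl_r$. Hence $u_0L\neq0$ is an orbit in $\C^{r+1}$, and the Lie algebra provides $r+1$ independent linear derivations in $D(u_0L)$. Each of them preserves the span of $u_0$ and $u_1$. It therefore extends, by a linear derivation in the variables $z_i$, to a derivation killing $P$. Together with
$$u_0\partial_{z_{i-1}}-u_1\partial_{z_i}\quad(1\leq i\leq e-1)\quad\text{and}\quad\sum_iz_i\partial_{z_i},$$
this gives $n+1$ elements of $D(h)_1$ which are independent over $S$, and Theorem \ref{saito} applies.

Both $h'$ and $h''$ vanish on the subspace $u_0=u_1=0$. Outside this subspace $h'=0$ is smooth, and so is $h''=0$ by \eqref{cayley}. This proves the admissibility.
\endproof

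Now let $n\geq7$ and $m=n-6$, and take $t,x,y,s,v,w,z_0,\ldots,z_m$ as coordinates on $V$. We set
$$Q=ty-sv\quad\text{and}\quad R=xs^{m+2}+x\sum_{i=0}^mz_it^{i+1}s^{m-i}+t^mQw.$$

\begin{lem}
\label{fam2}
The forms $Q$ and $R$ are irreducible, $h=tRxQ$ defines a linear free divisor, and the factorization $h'=tR$, $h''=xQ$ is admissible.
\end{lem}

\proof
The quadric $Q$ has rank $4$, and $R$ has degree one in $w,z_0,\ldots,z_m$, with coprime coefficients. So both are irreducible, and $h$ is reduced of degree $m+7=n+1$. Let $K$ be the ideal generated by the derivatives $R_{z_i}=xt^{i+1}s^{m-i}$ and $R_w=t^mQ$. Then $R\equiv xs^{m+2}$ modulo $K$.

Each derivation in the following table preserves $K$. It multiplies $t$, $x$, $Q$ and the class of $R$ modulo $K$ by the constants shown.
$$\begin{array}{l|cccc}
 & t&x&Q&R\\ \hline
t\partial_t-y\partial_y&1&0&0&0\\
x\partial_x&0&1&0&1\\
v\partial_v+y\partial_y&0&0&1&0\\
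s\partial_s+y\partial_y&0&0&1&m+2\\
t\partial_s+v\partial_y&0&0&0&0\\
t\partial_v+s\partial_y&0&0&0&0
\end{array}$$
After adding a combination of $\partial_w$ and the $\partial_{z_i}$ with linear coefficients, each of them multiplies $R$ itself by the constant shown. We get six elements of $D(h)_1$. The $m+1$ derivations
$$t\partial_{z_{i-1}}-s\partial_{z_i}\quad(1\leq i\leq m)\quad\text{and}\quad x\partial_w-y\partial_{z_m}+v\partial_{z_{m-1}}$$
kill $t,x,Q,R$ and are independent over $S$. Consider a linear relation among all these $m+7$ derivations. Applying it to $t,x,Q,R$, we see that the first four coefficients vanish, since the first four rows of the table are independent. Applying it to $s$ and $v$, we see that the next two vanish. So the relation is trivial, and Theorem \ref{saito} applies.

Consider a point where $xQ\neq0$. If $t\neq0$, then $R_w\neq0$. If $t=0$, then $s\neq0$ and $R=xs^{m+2}\neq0$. In both cases the point is not a singular point of $h=0$. Consider next a point where $tR\neq0$. Then $Q_y\neq0$, and $x$, $Q$ do not both vanish, since $R\in(x,Q)$. Again the point is not a singular point of $h=0$.
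\endproof

\subsection{Proof of the implication $(2)\Rightarrow(1)$}

Condition (2) implies $n\geq3$. Let $N$ be as in Proposition \ref{propbin}. If $n\geq7$ and $d\geq(n-2)N$, then this proposition and Lemma \ref{fam2} apply to
$$f=t^{\,d-(n-3)N}R^N-x^{\,d-2N-2}Q^{N+1}.$$
Suppose now that $d$ has a prime factor $e<n$, and set $r=n-e$. For large $d$ we have $d/e\geq N$, and the interval $[N,(d-N)/r]$ contains more than $\log_2d$ primes. One of these primes, say $p$, does not divide $d$. Then Proposition \ref{propbin} and Lemma \ref{fam1} apply to
$$f=P^{d/e}-u_0^{\,d-rp}L^p.$$
In both cases $f=0$ is irreducible and free with exponents $(1,\ldots,1,d-n)$. \qed

\subsection{Proof of the implication $(1)\Rightarrow(2)$}

Let $X:f=0$ be as in (1), with $d\geq n+2$. Set $G=G_f$ and $\fg=D(f)_1$. We show first that, for large $d$, the form $f$ is a binomial in the semi-invariants of a group with an open orbit. Then we study the degrees of these semi-invariants. There are four steps.

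\medskip

{\bf Step 1.} Let $T$ be a maximal torus of $G$, with Lie algebra $\ft$, and choose coordinates in which $T$ is diagonal. We can write
$$\fg=\ft\oplus\C\nu_1\oplus\ldots\oplus\C\nu_j,$$
where the $\nu_i$ are nilpotent matrices and eigenvectors for the adjoint action of $T$. Indeed, eigenvectors of non-zero weight are nilpotent, and the centralizer of $T$ in $G$ is the product of $T$ and a unipotent group.

Let $T'$ be the identity component of the group of diagonal matrices which preserve each line $\C\nu_i$ under conjugation. It contains $T$ and normalizes $G$. This group of diagonal matrices is defined by equations of the form $t_\alpha/t_\beta=t_\gamma/t_\delta$ in the diagonal entries. So, for a given $n$, there are only finitely many possibilities for $T'$.

Assume that $T=T'$, and take $v\in\widehat X\setminus\Sigma$, with $\Sigma$ as in Lemma \ref{lemsigma}. The map
$$T\times\C^j\to\widehat X,\quad(g,\xi)\mapsto g\exp(\xi_1\nu_1)\cdots\exp(\xi_j\nu_j)v,$$
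has rank $n$ at $(1,0)$, so its image is dense. Its components are Laurent polynomials in $n$ variables, with all exponents in $[-M,M]$ for some $M$ depending only on $n$. Choose $\kappa$, depending only on $n$, such that
$$\binom{\kappa+n+1}{n+1}>(2\kappa M+1)^n.$$
Then some non-zero polynomial of degree at most $\kappa$ vanishes on the image, and hence $d\leq\kappa$.

From now on we assume $d>\max\{\kappa,(n+1)^2\}$, so that $T\neq T'$. Choose a torus $T''$ with $T\subset T''\subset T'$ and $\dim T''=\dim T+1$, and set $\Gamma=T''G$. Since $T$ is maximal in $G$, the connected group $\Gamma$ has dimension $n+1$. Moreover $G$ is normal in $\Gamma$, one has $\Gamma/G\simeq\C^*$, and $T''$ is a maximal torus of $\Gamma$.

\medskip

{\bf Step 2.} Let $h$ be the determinant of a basis of the Lie algebra of $\Gamma$. If $h$ vanished on $\widehat X$, then this Lie algebra would be tangent to the dense $G$-orbit in $\widehat X$, and so it would be contained in $\fg$. This is impossible. Hence we are in the situation of \S\ref{open}, and the dense $G$-orbit of $\widehat X$ lies in $\Omega$. By Lemma \ref{lempv} (2), this orbit is a fiber of a smooth map $\Phi_a:\Omega\to\C^*$. After rescaling the $P_i$, it is the fiber over $1$.

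No $a_i$ is zero. Otherwise $\Phi_a$ would restrict to a non-zero rational function on the hypersurface $P_i=0$. This function is $G$-invariant, hence constant by Lemma \ref{lemsigma} (1), whereas $\Gamma$ acts on it by a non-trivial character.

Let $\A$ be the set of the $P_i$ with $a_i>0$, and $\B$ the set of the $P_i$ with $a_i<0$. Write accordingly $\Phi_a=A/B$, with $A$ and $B$ coprime forms. They have the same degree, since $G$ contains the scalar matrices, and so $\A$ and $\B$ are both non-empty. No $P_i$ divides $A-B$. Hence, up to a constant factor in the first equality,
\begin{equation}
\label{bin}
f=A-B\quad\text{and}\quad\sum_{P\in\A\cup\B}\deg P\leq n+1.
\end{equation}
The common zero set of two distinct $P_i$ is $G$-invariant of codimension $2$, so it lies in $\widehat X$ by Lemma \ref{lemsigma} (2). This proves the following property.

\smallskip
\noindent$(*)$ {\it If two distinct members of $\A$ vanish at a point, then $B$ vanishes there. If two distinct members of $\B$ vanish at a point, then $A$ vanishes there.}

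\medskip

{\bf Step 3.} The characters $\chi_i$ remain independent on the maximal torus $T''$. Hence there is a one-parameter subgroup of $T''$ which acts trivially on each member of $\A$ and non-trivially on each member of $\B$. Let $V_\A\subset V$ be its space of fixed vectors. All the members of $\B$ vanish on $V_\A$. We define $V_\B$ in the same way, exchanging $\A$ and $\B$.

A linear form in $\A$ has weight zero for the first subgroup, so it does not vanish identically on $V_\A$. If all the members of $\A$ are linear, then $A\neq0$ at a general point of $V_\A$. In view of $(*)$, we get the following.

\smallskip
\noindent$(**)$ {\it If $|\B|\geq2$, then $\A$ contains a form of degree at least $2$. The same holds with $\A$ and $\B$ exchanged.}
\smallskip

If $|\A|=|\B|=1$, then $f=P_1^p-P_2^q$, where $p$ and $q$ are coprime since $f$ is irreducible. Then $p$ divides $\deg P_2$ and $d\leq(n+1)^2$, which we have excluded.

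If $\A=\{P\}$ and $|\B|\geq2$, then $\deg P$ divides $d$, and $2\leq\deg P\leq n-1$ by $(**)$ and \eqref{bin}. So $d$ has a prime factor smaller than $n$. The same is true if $|\B|=1$ and $|\A|\geq2$.

\medskip

{\bf Step 4.} It remains to show that $|\A|\geq2$ and $|\B|\geq2$ imply $n\geq7$. Assume that $n\leq6$. By $(**)$, the degrees in each of $\A$ and $\B$ add up to at least $3$, and by \eqref{bin} the total is at most $7$. So we may assume that $\B=\{x,Q\}$, with $x$ linear and $Q$ quadratic. The linear members of $\A\cup\B$ are eigenvectors of $T''$ with distinct characters. We complete them to a system of coordinates consisting of eigenvectors.

We claim that $Q$ does not involve the coordinate $x$. Otherwise $Q$ contains a monomial $xx'$, where $x'$ is a coordinate. Both $x$ and $x'$ have weight zero for the one-parameter subgroup defining $V_\B$. Hence $xQ$ does not vanish identically on $V_\B$. Since all the members of $\A$ do, this contradicts $(*)$.

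It follows that the ideal $(x,Q)$ is prime. By $(*)$ it contains some $P\in\A$, and we write
$$P=Q\ell+xP',$$
where the form $\ell$ does not involve $x$. Here $\ell\neq0$, since $x$ does not divide $P$. Moreover $\ell$ is not a constant, since $P$ and $Q$ have different characters. So $\deg P\geq3$. This forces
$$n=6,\quad\deg P=3,\quad\A=\{t,P\},$$
where $t$ is one of the coordinates. The linear form $\ell$ is not a multiple of $t$, since $P$ and $Qt$ have different characters.

We denote by a bar the restriction to $t=0$. Then $\bar P=\bar Q\bar\ell+x\bar P'$ is not divisible by $x$, because $\bar Q\bar\ell$ is non-zero and does not involve $x$. By $(*)$, every irreducible factor of $\bar P$ divides $x\bar Q$, and hence divides $\bar Q$. Therefore $\bar P$ does not involve $x$, so $\bar P'=0$, and $\bar\ell$ divides $\bar Q$. In other words, there are linear forms $v,y,z$ such that
$$Q=\ell v+ty\quad\text{and}\quad P=Q\ell+xtz.$$
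By \eqref{bin}, $f$ is a polynomial in the six linear forms $t,x,\ell,v,y,z$ on $V=\C^7$. So $X$ is a cone, which contradicts $d_1=1$. This completes the proof of Theorem \ref{thmB}. \qed

\section{The proof of Theorem \ref{thmC}}

By Theorem \ref{thmA}, it is enough to show that the exponents $(1,1,d-3)$, with $d\geq4$, occur exactly when $d$ is even. The claim about the degrees then follows from \eqref{sum}.

\subsection{Even degrees}

For $d=4$ we take the discriminant of binary cubics, which is an irreducible linear free divisor, see \cite{GMNS}. For $d=2p$ with $p\geq3$, we set
$$\Delta=xw-yz\quad\text{and}\quad f=\Delta^p-x^{2p-1}y.$$
Up to a change of coordinates, $h=\Delta xy$ is the linear free divisor of Lemma \ref{fam1} for $n=3$ and $e=2$. The ideal $I$ of \S\ref{binom} is generated by
$$x^2y,\quad xy^2,\quad y\big(pxw-(2p-1)\Delta\big),\quad x(pyz+\Delta).$$
Set $\alpha=xw$ and $\beta=yz$. Multiplying the last two generators by $z$ and by $w$, we see that $I$ contains
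$$\beta\big((1-p)\alpha+(2p-1)\beta\big)\quad\text{and}\quad\alpha\big(\alpha+(p-1)\beta\big).$$
These quadratic forms in $\alpha,\beta$ are coprime, since $(1-p)(p-1)-(2p-1)=-p^2\neq0$. So $I$ contains all the cubic forms in $\alpha,\beta$, and in particular $\Delta^3$. Hence $f\in I$. By Proposition \ref{propbin}, the surface $f=0$ is irreducible and free with exponents $(1,1,2p-3)$.

\subsection{Odd degrees}

Suppose that $X:f=0$ is irreducible and free with exponents $(1,1,d-3)$, where $d\geq5$ is odd. Let $G_0$ be the identity component of the stabilizer of $f$ in $GL(V)$. Its Lie algebra is $D_0(f)_1$, so $G_0$ has dimension $2$ and is solvable. We use twice the following remark. If the exponent vectors of an irreducible polynomial lie on a line, then this polynomial is a multiple of a variable or a combination of two coprime monomials.

\medskip

{\bf Step 1.} Assume that $G_0$ is a torus, which we take to be diagonal. By the remark, $f$ is a combination of two coprime monomials. One of them involves at most two of the four variables, so some coordinate line of $\PP^3$ is not contained in $X$. This contradicts Lemma \ref{lemsigma} (2).

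Hence $D_0(f)_1$ has a basis $\nu,\delta$, where $\nu$ is nilpotent and spans an ideal, and $\delta$ is either semisimple, or nilpotent and commuting with $\nu$. The kernel of any non-zero matrix in $D_0(f)_1$ lies in $\Sigma$, so it has dimension at most $2$. The Jordan type of $\nu$ is therefore $(4)$, $(3,1)$ or $(2,2)$.

\medskip

{\bf Step 2.} Assume that the Jordan type is $(2,2)$ or $(3,1)$. In suitable coordinates $x,y,z,w$, the derivation $\nu$ kills $x$, $y$ and a quadric $q$, where
$$\nu=x\partial_z+y\partial_w,\ \ q=xw-yz,\quad\text{or}\quad\nu=x\partial_z+z\partial_w,\ \ q=2xw-z^2.$$
The kernel of $\nu$ on $S$ is $S'=\C[x,y,q]$. Indeed, this is clear after inverting $x$, and $y,q$ are algebraically independent modulo $x$. So $f\in S'$, and $\delta$ preserves $S'$. The derivation $\delta$ is not zero on $S'$, since $\nu$ and $\delta$ are independent over $S$. It is not a non-zero multiple of $E$ on $S'$ either, since it kills $f$.

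If $\delta$ is semisimple, then $S'=\C[x',y',q']$, where $x',y',q'$ are eigenvectors of $\delta$, the forms $x',y'$ are a basis of $\C x+\C y$, and $q'-q\in\C[x,y]$. By the remark, $f$ is a combination of two coprime monomials in $x',y',q'$. Since $d$ is odd, each of them involves $x'$ or $y'$. So, up to scaling and symmetry,
$$f=(x')^i(q')^j-(y')^d\quad\text{with }i\geq1.$$
The curve $x'=q'=0$ is $G_f$-invariant, so it lies in $X$ by Lemma \ref{lemsigma} (2), and hence in the plane $y'=0$. This means that $q'$ is a multiple of $(y')^2$ modulo $x'$. But in both cases $q$ modulo $x'$ involves $z$ or $w$, a contradiction.

If $\delta$ is nilpotent, then $\delta(q)\in\C[x,y]$, and there is a basis $x',y'$ of $\C x+\C y$ with $\delta(x')=0$ and $\delta(y')\in\{0,x'\}$. If $\delta(y')=0$, then $\delta(q)\neq0$ and $f\in\C[x,y]$, so $f$ is reducible. If $\delta(y')=x'$, we set $x'=1$. Then $f$ becomes a polynomial in $q-g(y')$, where $g$ is a primitive of $\delta(q)$ with respect to $y'$. Since $f$ is irreducible and $\deg g\leq3$, we get $d\leq3$, again a contradiction.

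\medskip

{\bf Step 3.} Assume that the Jordan type is $(4)$. If $\delta$ commutes with $\nu$, then the matrix $\delta$ is a polynomial in $\nu$. It is not a scalar, so it is not semisimple, and hence it is nilpotent. Then $D_0(f)_1$ is abelian and contains a non-zero combination of the matrices $\nu^2$ and $\nu^3$. We can take this combination in place of $\nu$, and we are back in Step 2.

So $\delta$ is semisimple and does not commute with $\nu$. There are coordinates in which
$$\nu=x_0\partial_{x_1}+x_1\partial_{x_2}+x_2\partial_{x_3}\quad\text{and}\quad\delta=\sum_{i=0}^3(\lambda+i\mu)x_i\partial_{x_i},\quad\mu\neq0.$$
Set $x_0=1$. Then $f$ becomes an irreducible polynomial in
$$H_2=x_2-x_1^2/2\quad\text{and}\quad H_3=x_3-x_1x_2+x_1^3/3,$$
which is weighted homogeneous for the weights $2$ and $3$. Up to a constant, it is therefore $H_2$, $H_3$, or $H_3^2+\rho H_2^3$ with $\rho\neq0$. The last polynomial has degree $6$ if $\rho\neq8/9$, and degree $4$ if $\rho=8/9$. Hence $d\in\{2,3,4,6\}$. This contradiction completes the proof of Theorem \ref{thmC}. \qed

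\end{document}
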